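# The spectrum of descent operators, one primitive element at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang determined the eigenvalues and multiplicities of descent operators on any graded connected Hopf algebra. She also showed that positive descent operators are diagonalisable when the Hopf algebra is commutative or cocommutative. We give a short proof of the full theorem from the bialgebra axioms. The key point is that a primitive element of largest degree at most $n$ is central in degrees at most $n$. Factoring it out gives the eigenvalues and their multiplicities in a single induction, with no structure theory.

## 1. The theorem

Let $H=\bigoplus_{s\ge0}H_s$ be a graded connected Hopf algebra over a field $\Bbbk$ of characteristic zero, with each $H_s$ finite-dimensional. For a weak composition $D=(D_1,\dots,D_l)$, let $\Delta_D$ be the iterated coproduct $H\to H^{\otimes l}$ followed by the projection onto $H_{D_1}\otimes\dots\otimes H_{D_l}$. Let $B_D=m\Delta_D$, where $m$ multiplies the factors.

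Fix $n\ge1$. A *descent operator* is a linear combination
$$T=\sum_D a_DB_D:H_n\to H_n$$
over weak compositions of $n$. For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$ of $n$, let $\beta^D_\lambda$ be the number of maps $\varphi:\{1,\dots,k\}\to\{1,\dots,l\}$ such that $\sum_{\varphi(i)=j}\lambda_i=D_j$ for every $j$. Put
$$\beta_\lambda=\sum_D a_D\beta^D_\lambda .$$
Define integers $b_i$ and $M_\lambda$ by
$$\sum_s(\dim H_s)\,x^s=\prod_{i\ge1}(1-x^i)^{-b_i},\qquad 
M_\lambda=[x_{\lambda_1}\cdots x_{\lambda_k}]\prod_{i\ge1}(1-x_i)^{-b_i},$$
where square brackets extract a coefficient.

**Theorem.**

**(A)** *There is a basis of $H_n$ in which all descent operators are triangular, and*
$$\det(X-T)=\prod_{\lambda\vdash n}(X-\beta_\lambda)^{M_\lambda}.$$

**(B)** *If $\Bbbk=\mathbb R$, all $a_D\ge0$, and $H$ is commutative or cocommutative, then $T$ is diagonalisable.*

Taking $\Bbbk=\mathbb R$ and $a_D=P(D)/\binom nD$, for a probability distribution $P$, gives the whole of Pang's main theorem [8, Theorem 3.5]. It describes the spectrum of her breaking-and-recombining Markov chains.

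### Previous proofs

Pang gives two proofs, and I know of no other proof of the full statement. Both first reduce to the cocommutative case, using the theorem that the associated graded algebra of the coradical filtration is commutative.

- The first then uses the Cartier–Milnor–Moore (CMM) theorem, the Poincaré–Birkhoff–Witt (PBW) theorem, and a symmetrisation lemma proved by Perron–Frobenius.
- The second uses Patras's composition rule for descent operators [9], the known spectrum and diagonalisability in the descent algebra, a conjugacy theorem for idempotents, and the images of the Garsia–Reutenauer idempotents.

Several special cases have other proofs. For convolution powers of the identity, Diaconis, Pang and Ram [3] constructed eigenbases under (co)commutativity hypotheses. Aguiar and Lauve [1] found the characteristic polynomial of these operators on every $H$, using the coradical filtration, CMM and PBW. Li and Zhou [6] triangularised them in every characteristic, using a PBW basis built from Lyndon words. Grinberg and Vassilieva [4] triangularised the action of the descent algebra on the symmetric group algebra. On the side of diagonalisability, Steinberg [10] gave a short proof of Brown's theorem [2] for left regular bands.

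One could assemble a further proof of the theorem by adapting [1] for (A) and using [10] for (B). It would still need the coradical filtration theorem, CMM, PBW, the composition rule, and the embedding of the descent algebra in a band algebra.

### What is new

The proof in Sections 2–4 uses none of these results. Its inputs are the bialgebra axioms and elementary linear algebra.

The main novelty is the proof of (A). It works directly with an arbitrary $H$, with no reduction to the (co)commutative case. It gives one triangularising basis for all descent operators, and it extends to positive characteristic (see the remark in Section 3).

The individual devices have classical precedents. Induction along central Hopf subalgebras is familiar for finite-dimensional graded Hopf algebras, as in Wilkerson [11]. Differentiating by means of the coproduct goes back to the proofs of Hopf's structure theorem [5, 7]. The proof of (B) uses the idea of Brown and Steinberg that eigenvalues increase strictly along the refinements that actually occur. We apply that idea directly to products in $H$.

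Section 5 is not needed for the theorem. It shows that Pang's description of the stationary vectors and her top-or-bottom-to-random eigenbasis also follow without structure theory.

## 2. A generating function

By the counit axiom, inserting or deleting zero parts of $D$ does not change $B_D$. It does not change $\beta^D_\lambda$ either. So we may collect terms and assume that every $D$ lies in $\mathbb N^n$, where $\mathbb N=\{0,1,2,\dots\}$.

Take commuting variables $t_1,\dots,t_n$ and write $t^D=t_1^{D_1}\cdots t_n^{D_n}$. Define $\Psi:H\to H[t_1,\dots,t_n]$ by
$$\Psi(y)=\sum_{D\in\mathbb N^n}t^DB_D(y)=\sum t_1^{|y_{(1)}|}\cdots t_n^{|y_{(n)}|}\;y_{(1)}\cdots y_{(n)}. \tag{1}$$
Here $\sum y_{(1)}\otimes\dots\otimes y_{(n)}$ is the iterated coproduct of $y$, written with homogeneous factors, and $|\cdot|$ denotes degree. In any basis of $H_s$, the map $\Psi$ is a matrix with polynomial entries.

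Put $p_d=t_1^d+\dots+t_n^d$ and $p_\lambda=p_{\lambda_1}\cdots p_{\lambda_k}$. Expanding this product gives $\beta_\lambda^D=[t^D]\,p_\lambda$. Let $L$ be the linear substitution $t^D\mapsto a_D$ on homogeneous polynomials of degree $n$. Then
$$T=L\circ\Psi\ \text{ on }H_n,\qquad \beta_\lambda=L(p_\lambda). \tag{2}$$

## 3. Proof of (A)

An element $z$ is *primitive* if $\Delta z=z\otimes1+1\otimes z$. Every element of the lowest nonzero component of positive degree is primitive. So an element as in the following lemma exists unless $H_1=\dots=H_n=0$.

**Lemma.** *Among the nonzero homogeneous primitive elements of degree at most $n$, let $z$ have the largest degree $d$. Then:*

1. *$zy=yz$ for all homogeneous $y$ with $|y|\le n-d$.*
2. *$\Psi(zy)=p_d\,z\,\Psi(y)$ for the same $y$.*
3. *For each $j\ge0$, left multiplication by $z^j$ induces a linear bijection $H/zH\to z^jH/z^{j+1}H$.*

*Proof.* 1. Induct on $|y|$. The case $|y|=0$ is trivial. Otherwise write $\Delta y=y\otimes1+1\otimes y+\sum y'\otimes y''$, with all $y',y''$ of degree less than $|y|$. These commute with $z$ by induction, so
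$$\Delta[z,y]=[z\otimes1+1\otimes z,\ \Delta y]=[z,y]\otimes1+1\otimes[z,y].$$
Thus the commutator $[z,y]$ is primitive, and its degree is greater than $d$ and at most $n$. By the choice of $z$, it is zero.

2. The iterated coproduct of $zy$ is
$$\sum_{i=1}^n\sum y_{(1)}\otimes\dots\otimes zy_{(i)}\otimes\dots\otimes y_{(n)} .$$
Substitute this in (1) and move $z$ to the front, using part 1. The $i$th summand contributes $t_i^d\,z\,\Psi(y)$.

3. The map is clearly well defined and onto. Choose a linear form $f$ on $H$ with $f(z)=1$ that vanishes on $H_s$ for $s\neq d$. Then $u\mapsto f(zu)$ is the counit. So the operator $\partial=(f\otimes\mathrm{id})\Delta$ satisfies
$$\partial(zy)=\sum f(zy_{(1)})\,y_{(2)}+\sum f(y_{(1)})\,zy_{(2)}=y+z\,\partial y$$
for every $y\in H$. Induction on $j$ gives first $\partial(z^jy)=z^{j-1}(jy+z\,\partial y)$, and then
$$\partial^j(z^jy)\equiv j!\,y\pmod{zH}.$$
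If $z^jy=z^j(zu)$, applying $\partial^j$ to both sides gives $j!\,y\in zH$. Hence $y\in zH$. ∎

**Claim.** *There are integers $g_1,\dots,g_r\in\{1,\dots,n\}$ with the following property. For each $s\le n$, the matrix of $\Psi$ in some basis of $H_s$ is triangular, with one diagonal entry*
$$p_{g_1}^{\,j_1}\cdots p_{g_r}^{\,j_r}$$
*for each $(j_1,\dots,j_r)\in\mathbb N^r$ such that $j_1g_1+\dots+j_rg_r=s$.*

*Proof.* Induct on $\dim(H_1\oplus\dots\oplus H_n)$. If this is zero, take the empty list.

Otherwise choose $z$ as in the lemma. Since $z$ is homogeneous and primitive, $\bar H=H/HzH$ is a graded connected Hopf algebra, and its map $\bar\Psi$ is induced by $\Psi$. The induction hypothesis applies to $\bar H$. By part 1 of the lemma, $\bar H$ agrees with $H/zH$ in degrees at most $n$.

For $s\le n$, consider the finite filtration
$$H_s\supseteq zH_{s-d}\supseteq z^2H_{s-2d}\supseteq\dots\supseteq0 .$$
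By part 2, $\Psi(z^jy)=p_d^{\,j}z^j\Psi(y)$ for $y\in H_{s-jd}$, so $\Psi$ preserves the filtration. By part 3, its $j$th quotient is a copy of $\bar H_{s-jd}$, on which $\Psi$ acts as $p_d^{\,j}\bar\Psi$. Lift the triangularising bases of these quotients to $H_s$. This proves the claim for $H$, with $d$ appended to the list for $\bar H$. ∎

Counting the diagonal entries gives
$$\sum_s(\dim H_s)\,x^s\equiv\prod_{i=1}^r(1-x^{g_i})^{-1}\pmod{x^{n+1}}.$$
Comparing the coefficients of $x,x^2,\dots,x^n$ in turn shows that each $i\le n$ occurs exactly $b_i$ times in the list. Hence, for each $\lambda\vdash n$, exactly $M_\lambda$ tuples $(j_1,\dots,j_r)$ satisfy
$$x_{g_1}^{j_1}\cdots x_{g_r}^{j_r}=x_{\lambda_1}\cdots x_{\lambda_k}.$$
Each of them contributes a diagonal entry $p_\lambda$ to the matrix of $\Psi$ on $H_n$. Applying $L$ to this matrix proves (A), by (2). ∎

**Remark (positive characteristic).** Suppose instead that $\Bbbk$ has characteristic $\ell>0$. Parts 1 and 2 of the lemma are unchanged, and part 3 holds for $j<\ell$. The element $z^\ell$ is primitive, so $z^\ell H$ vanishes in degrees at most $n$, by the choice of $z$. The claim therefore holds with the restriction that all $j_i<\ell$. Consequently (A) holds with
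$$M_\lambda=[x_{\lambda_1}\cdots x_{\lambda_k}]\prod_i(1+x_i+\dots+x_i^{\ell-1})^{c_i},$$
where the $c_i$ are defined by $\sum_s(\dim H_s)x^s=\prod_i(1+x^i+\dots+x^{(\ell-1)i})^{c_i}$.

## 4. Proof of (B)

The transpose of $B_D$ is the operator $B_D$ of the graded dual $H^*$, and $H^*$ is commutative when $H$ is cocommutative. So we may assume that $H$ is commutative. Then $\Psi$ is multiplicative, by (1).

For a composition $E=(e_1,\dots,e_k)$ of $n$ with positive parts, put $p_E=p_{e_1}\cdots p_{e_k}$ and $\beta_E=L(p_E)$. Let $H_E$ be the span of the products $y=y_1\cdots y_k$ with $y_i\in H_{e_i}$. We show that
$$(T-\beta_E)\,H_E\ \subseteq\sum_{F:\ \beta_F>\beta_E}H_F. \tag{3}$$

For such a product $y$, multiplicativity gives
$$\Psi(y)=\sum_A t^{D(A)}\,B_{A_1}(y_1)\cdots B_{A_k}(y_k).$$
Here $A$ runs over the $k\times n$ matrices over $\mathbb N$ whose $i$th row $A_i$ has sum $e_i$, and $D(A)$ is the vector of column sums. The matrices with just one nonzero entry in each row together contribute $p_E\,y$, which $L$ sends to $\beta_Ey$.

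Take any other $A$. Put $D=D(A)$, and let $F$ list the nonzero entries of $A$ row by row. The contribution of $A$ to $Ty$ is $a_D$ times an element of $H_F$.

The terms in the expansion of $p_F$ correspond to the ways of assigning a variable to each nonzero entry of $A$. The assignments that are constant along every row sum to $p_E$. Assigning $t_j$ to the entries of column $j$, for all $j$, gives $t^D$. This assignment is not constant along every row, because some row has two nonzero entries. So $p_F-p_E-t^D$ has nonnegative coefficients, and applying $L$ gives
$$\beta_F\ge\beta_E+a_D .$$
Thus either $a_D=0$ and the contribution vanishes, or $\beta_F>\beta_E$. This proves (3).

Let $\gamma_1<\dots<\gamma_N$ be the distinct values of the $\beta_E$. Put $V_i=\sum_{\beta_E\ge\gamma_i}H_E$ and $V_{N+1}=0$. Then $V_1=H_n$, since $E=(n)$ is allowed, and (3) gives $(T-\gamma_i)V_i\subseteq V_{i+1}$. Hence
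$$(T-\gamma_N)\cdots(T-\gamma_1)=0 .$$
The $\gamma_i$ are distinct, so $T$ is diagonalisable. ∎

This completes the proof of the theorem.

## 5. Supplement: Pang's explicit eigenvectors

Let $\Bbbk=\mathbb R$, and let $\mathcal P$ be a homogeneous basis of the primitive elements of $H$. We use one standard observation.

**Independence.** *For each nonempty finite multiset in $\mathcal P$, choose a linear combination of the products of its elements in various orders, with nonzero coefficient sum. The chosen vectors are linearly independent.*

To see this, let $\delta_k$ be the iterated coproduct $H\to H^{\otimes k}$ followed by the projection onto $(H_{>0})^{\otimes k}$. It kills products of fewer than $k$ primitives. It sends a product $u_1\cdots u_k$ of primitives to $\sum_\sigma u_{\sigma(1)}\otimes\dots\otimes u_{\sigma(k)}$, and these tensors are independent for distinct multisets in $\mathcal P$. Given a nontrivial linear relation, apply $\delta_k$ with $k$ the size of the largest multiset involved. This gives a contradiction.

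### Stationary vectors

The following is the algebraic content of [8, Theorem 3.12].

**Corollary 1.** *Let $a_D=P(D)/\binom nD$, where $P$ gives positive probability to some $D$ with at least two nonzero parts. Then $\ker(T-1)$ has as a basis the vectors $\sum_{\sigma\in S_n}c_{\sigma(1)}\cdots c_{\sigma(n)}$, where $\{c_1,\dots,c_n\}$ runs over the multisets in a basis of $H_1$.*

*Proof.* For $c\in H_1$, the multinomial theorem gives $\Psi(c^n)=p_1^nc^n$, so $Tc^n=c^n$. Polarising in $c$ shows that the listed vectors are fixed. They are independent, and there are $M_{(1^n)}$ of them because $b_1=\dim H_1$.

Split $n$ points into blocks of sizes $\lambda_i$. Among the $\binom nD$ colourings of the points with colour counts $D$, exactly $\beta_\lambda^D$ are constant on blocks. If $\lambda\ne(1^n)$ and $D$ has at least two nonzero parts, some colouring is not constant on blocks. So $\beta_\lambda<1$ for $\lambda\neq(1^n)$, and by (A) the eigenvalue $1$ has multiplicity $M_{(1^n)}$. ∎

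### Top-or-bottom-to-random operators

Each operator in [8, Theorem 4.4] is, for some fixed $q$, a linear combination of the operators
$$R_r=\sum_{a+b=r}\binom ra q^a(1-q)^b\,B_{(1^a,\,n-r,\,1^b)}\qquad(0\le r\le n).$$
Write $(j)_r=j(j-1)\cdots(j-r+1)$. If $\lambda$ has $j$ parts equal to $1$, then the eigenvalue $\beta_\lambda$ of $R_r$ is $(j)_r$. So (A) gives the spectra of these operators. Pang's eigenvectors are as follows.

**Corollary 2.** *Let $c_1,\dots,c_j\in H_1$. Let $w\in H_{n-j}$ be such that $\Delta w$ has no component in $H_1\otimes H$ or $H\otimes H_1$. Then*
$$v=\sum_{i=0}^j\sum_{\sigma\in S_j}\binom ji q^i(1-q)^{j-i}\,c_{\sigma(1)}\cdots c_{\sigma(i)}\,w\,c_{\sigma(i+1)}\cdots c_{\sigma(j)}$$
*satisfies $R_rv=(j)_r\,v$. When $q=1$, only the condition on $H_1\otimes H$ is needed.*

*For each multiset in $\mathcal P$ of total degree $n$, take the $c_i$ to be its elements of degree one and $w$ to be the symmetrised product of the others. The resulting vectors $v$ are independent. They form a basis of $H_n$ if $H$ is cocommutative.*

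*Proof.* For $c\in H_1$ put $Uy=q\,cy+(1-q)\,yc$. Since $c$ is primitive, the hypotheses on $w$ give
$$\Delta_{(1,n-1)}U^jw=j\,c\otimes U^{j-1}w,\qquad \Delta_{(n-1,1)}U^jw=j\,U^{j-1}w\otimes c .$$
Iterating by coassociativity, $B_{(1^a,n-r,1^b)}U^jw=(j)_r\,c^a(U^{j-r}w)c^b$, which is read as $0$ if $r>j$. The binomial theorem now gives $R_rU^jw=(j)_r\,U^jw$. For $q=1$ only the first coproduct formula is used. Polarising in $c$ gives $R_rv=(j)_rv$.

A product of primitives of degree greater than one satisfies the hypotheses on $w$, and independence was shown above. To get a basis in the cocommutative case, it suffices by counting to show that $\mathcal P$ has $b_n$ elements of degree $n$, for every $n$.

Apply Section 4 to the commutative algebra $H^*$ and the operator $T=m\Delta$. Here $\beta_E=2^k$ when $E$ has $k$ parts. So $V_2$ is spanned by the products of two or more elements of positive degree, and its annihilator in $H_n$ is the space of primitives of degree $n$. The operator $T$ acts as $2$ on $V_1/V_2$ and has only larger eigenvalues on $V_2$. By (A), $\dim V_1/V_2=M_{(n)}=b_n$. ∎
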